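\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uu}{\boldsymbol{u}}
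\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}

\title[A short proof of asymptotically autonomous robustness]
{A short proof of the asymptotically autonomous robustness of random attractors for stochastic Navier-Stokes equations on Poincar\'e domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pullback random attractor, asymptotic autonomy, backward compactness, stochastic Navier-Stokes equations, unbounded domain}
\subjclass[2020]{Primary 37L55; Secondary 35B41, 35Q30, 37B55}

\begin{abstract}
Wang, Kinra and Mohan studied the pullback random attractor of the 2D Navier-Stokes equations with additive or multiplicative noise on an unbounded Poincar\'e domain. Their theorem says that, if the forcing becomes autonomous in the distant past, then the sections of the attractor have a precompact union over $(-\infty,\tau]$ and approach the autonomous random attractor, pathwise and in probability. We give a short, self-contained proof for both noises at once, under weaker hypotheses. It rests on the three facts that already give well-posedness: an energy inequality, an inequality for the difference of two solutions, and the passage to a weak limit. When a solution is compared with the weak limit, the limit itself localizes the nonlinear term. No tail, flattening or pressure estimate is needed, and no known attractor or abstract attractor theorem is used.
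\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Statement of problems}
On an unbounded domain, a bound on the gradient of a velocity field does not give compactness in the energy space. Viscosity still damps the flow at an exponential rate if the domain has the following property, as a strip does.

\begin{hypothesis}\label{HypO}
The set $\cO\subset\R^2$ is nonempty and open, and for some $\lambda>0$,
\begin{equation}\label{poin}
\lambda\int_{\cO}|\psi|^2\,\dd x\leq\int_{\cO}|\nabla\psi|^2\,\dd x\quad\text{for all }\psi\in\mathrm{H}^1_0(\cO).
\end{equation}
\end{hypothesis}

On such a domain we consider the stochastic Navier-Stokes equations
\begin{equation}\label{1}
\left\{
\begin{aligned}
\frac{\partial\uu}{\partial t}-\nu\Delta\uu+(\uu\cdot\nabla)\uu+\nabla p&=\f+S(\uu)\circ\frac{\dd\mathrm{W}}{\dd t}&&\text{in }\cO\times(\tau,\infty),\\
\nabla\cdot\uu&=0&&\text{in }\cO\times(\tau,\infty),\\
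\uu&=0&&\text{on }\partial\cO\times(\tau,\infty),\\
\uu(\tau)&=\uu_0&&\text{in }\cO.
\end{aligned}
\right.
\end{equation}
Here $\nu>0$, $\mathrm{W}$ is a two-sided real Wiener process, and $\circ$ indicates Stratonovich integration. The noise is either additive, $S(\uu)=\h$, or multiplicative, $S(\uu)=\uu$. The problem is to describe the sections $\cA(\tau,\omega)$ of the pullback random attractor as $\tau\to-\infty$, when $\f(t)$ tends to a time-independent forcing $\f_\infty$.

\subsection{Literature survey}
Attractors for the Navier-Stokes equations on Poincar\'e domains have mostly been constructed by the energy equation method of Ball \cite{Ball}. We refer to Rosa \cite{Rosa} for the autonomous equations, and to Moise, Rosa and Wang \cite{MRW} and Caraballo, {\L}ukaszewicz and Real \cite{CLR} for non-autonomous problems. Additive noise with autonomous forcing was treated by Brze\'zniak and Li \cite{BL} and Brze\'zniak et al.\ \cite{BCLLLR}. Multiplicative noise with non-autonomous forcing was treated by B.~Wang \cite{WangP}, in the framework of \cite{WangS}.

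Asymptotic autonomy of random attractors was studied for fluids on bounded domains in \cite{WL,KWM}, and for wave equations on unbounded domains in \cite{CGTW}. For \eqref{1} on unbounded Poincar\'e domains the result is due to R.~Wang, Kinra and Mohan \cite{WKM}, and theirs is the only proof known to us. Their scheme has since been applied to the convective Brinkman-Forchheimer equations \cite{KMW} and to the globally modified Navier-Stokes equations \cite{MHKMN}. On the abstract side, Cui \cite{Cui} derived asymptotic autonomy of deterministic pullback attractors from uniform boundedness, and Cui, Kloeden and Wu \cite{CKW} studied the upper semicontinuity of random attractors in time.

\subsection{Motivations, conditions and main results}
Our aim is to prove the two main theorems of \cite{WKM} by elementary means. Let $\HH$ and $\V$ be the usual spaces of solenoidal fields (Subsection \ref{spaces}); the norm of $\HH$ is that of $\LL^2(\cO)$. For nonempty $E,F\subset\HH$ we write
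\[
\|E\|_{\HH}=\sup_{\x\in E}\|\x\|_{\HH},\qquad d(\x,F)=\inf_{\y\in F}\|\x-\y\|_{\HH},\qquad \dist(E,F)=\sup_{\x\in E}d(\x,F).
\]
As in \cite{WKM}, $\Omega$ denotes a set of Wiener paths that has full measure and is invariant under the shifts $\theta_t$. It is specified in \eqref{Omega}. Attractors are understood in the sense of Definition \ref{DefAtt}.

\begin{hypothesis}\label{Hypf}
We have $\f\in\Lp^2_{\mathrm{loc}}(\R;\V^*)$, $\f_\infty\in\V^*$ and
\[
\lim_{\tau\to-\infty}\int_{\tau-1}^{\tau}\|\f(t)-\f_\infty\|^2_{\V^*}\,\dd t=0.
\]
\end{hypothesis}

\begin{theorem}[Additive noise case]\label{MT-A}
Assume Hypotheses \ref{HypO} and \ref{Hypf}, and let $S(\uu)=\h\in\V$. Then the non-autonomous random dynamical system $\Phi$ of \eqref{1} has a unique pullback random attractor $\cA=\{\cA(\tau,\omega)\}$, and the equation with forcing $\f_\infty$ has a unique random attractor $\cA_\infty=\{\cA_\infty(\omega)\}$. For all $\tau\in\R$, $\omega\in\Omega$ and $\gamma>0$, the set $\bigcup_{s\leq\tau}\cA(s,\omega)$ is precompact in $\HH$ and
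\begin{equation}\label{MT1}
\lim_{t\to+\infty}e^{-\gamma t}\sup_{s\leq\tau}\|\cA(s-t,\theta_{-t}\omega)\|_{\HH}=0.
\end{equation}
Moreover,
\begin{equation}\label{MT2}
\lim_{\tau\to-\infty}\dist\big(\cA(\tau,\omega),\cA_\infty(\omega)\big)=0\quad\text{for all }\omega\in\Omega,
\end{equation}
and
\begin{equation}\label{MT3}
\lim_{\tau\to-\infty}\mathbb{P}\big\{\omega:\dist\big(\cA(\tau,\omega),\cA_\infty(\omega)\big)\geq\delta\big\}=0\quad\text{for all }\delta>0.
\end{equation}
\end{theorem}

\begin{theorem}[Multiplicative noise case]\label{MT-M}
Assume Hypotheses \ref{HypO} and \ref{Hypf}, and let $S(\uu)=\uu$. Then every conclusion of Theorem \ref{MT-A} remains true.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.6 and 1.7 of \cite{WKM} (arXiv numbering), where more is assumed.
\begin{itemize}
\item[(i)] The domain there is connected and unbounded, with a uniformly $\mathrm{C}^3$ boundary.
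\item[(ii)] The forcing there is $\LL^2(\cO)$-valued, with $\int_{-\infty}^{\tau}\|\f(t)-\f_\infty\|^2_{\LL^2(\cO)}\dd t\to0$. This implies Hypothesis \ref{Hypf}, since $\|\cdot\|_{\V^*}\leq\lambda^{-1/2}\|\cdot\|_{\LL^2(\cO)}$.
\item[(iii)] The field $\h$ there lies in the domain of the Stokes operator, which is contained in $\V$, and satisfies $|\int_{\cO}(\uu\cdot\nabla)\h\cdot\uu\,\dd x|\leq\aleph\|\uu\|^2_{\LL^2(\cO)}$ for some constant $\aleph$ and all $\uu$.
\end{itemize}
\end{remark}

\subsection{Novelties, difficulties and approaches}
The difficulty is that asymptotic compactness is required uniformly for $s$ in the infinite interval $(-\infty,\tau]$. In \cite{WKM} this is obtained, for each noise separately, from tail estimates, flattening estimates and Kuratowski's measure of noncompactness. The cut-off functions destroy incompressibility, so the pressure has to be estimated as well. Measurability is then obtained by constructing a second attractor and identifying it with the first. We replace these steps by three observations.

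\emph{The time parameter ranges over a compact set.} If we attach the forcing $\f_\infty$ to $s=-\infty$, the translate $\f(\cdot+s)$ depends continuously on $s\in[-\infty,\tau]$. So it suffices to consider convergent sequences $s_n\to s$, and the autonomous equation is just one value of the parameter.

\emph{The weak limit acts as a cut-off.} Let solutions $\uu_n$ converge weakly to a solution $\uu$. In the standard uniqueness estimate for $\uu_n-\uu$, the nonlinearity contributes only
\[
\iint|\uu|^2|\uu_n-\uu|^2\,\dd x\,\dd t.
\]
The weight $|\uu|^2$ is a fixed square integrable function, so local convergence makes this term vanish. What remains is exponential decay, and strong convergence follows. This is Proposition \ref{Key}, from which the theorems are read off, measurability included.

\emph{Additive noise can be made uniformly small.} We subtract from the Wiener path a polygon that is uniformly close to it and has slopes of polynomial growth. The energy inequality then has a constant damping rate, and neither an Ornstein-Uhlenbeck process nor the ergodic theorem is needed.

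Several ingredients are borrowed. Compact hulls of the forcing are standard; see Chepyzhov and Vishik \cite{CV}, and Cui and Langa \cite{CL} for random systems. Taking a weak limit on longer and longer past intervals, and then improving the convergence, is the plan of \cite{Ball,Rosa}. There the improvement comes from passing to the limit in an exact energy balance. We use an inequality for differences instead, in which the additive noise cancels. This is in the spirit of the compactness criteria of Chueshov and Lasiecka \cite{ChL} and Khanmamedov \cite{Kh}. A related localized estimate for differences appears in Zhao's work on mixing \cite{Zhao}, where asymptotic compactness is an input. Lemma \ref{Weak} is essentially the compactness argument of Hopf \cite{Hopf}. The description of attractors by tempered complete solutions is in \cite{WangS,WangP}, and the factor $e^{-\omega(t)}$ is used in \cite{WangP}. The polygon does the work of the strongly damped Ornstein-Uhlenbeck process of Crauel and Flandoli \cite{CF} and of \cite{BL}.

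\subsection{Outline}
Section \ref{sec2} fixes the notation and writes the two noises as a single pathwise equation. Section \ref{sec3} establishes well-posedness and the compactness proposition, and then proves Theorems \ref{MT-A} and \ref{MT-M} together.

\section{Mathematical Formulations and Preparations}\label{sec2}
Hypotheses \ref{HypO} and \ref{Hypf} are in force from now on.

\subsection{Function spaces and operators}\label{spaces}
Let $\HH$ and $\V$ be the closures of $\{\uu\in\mathrm{C}_0^\infty(\cO;\R^2):\nabla\cdot\uu=0\}$ in $\LL^2(\cO)=\Lp^2(\cO;\R^2)$ and in $\mathrm{H}^1_0(\cO;\R^2)$, respectively. We write $(\cdot,\cdot)$ for the $\Lp^2$ inner product and put $\|\uu\|_{\V}^2=(\nabla\uu,\nabla\uu)$. Both spaces are separable, and $\V\subset\HH\subset\V^*$, with duality $\langle\cdot,\cdot\rangle$. Fields are extended by zero outside $\cO$. For $\uu,\vv,\w\in\V$ define
\[
\langle\A\uu,\vv\rangle=(\nabla\uu,\nabla\vv),\qquad b(\uu,\vv,\w)=\int_{\cO}(\uu\cdot\nabla)\vv\cdot\w\,\dd x,\qquad\langle\B(\uu),\vv\rangle=b(\uu,\uu,\vv).
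\]
Ladyzhenskaya's inequality \cite[Chapter III, Lemma 3.3]{Temam} states that
\begin{equation}\label{lady}
\|\uu\|^2_{\LL^4(\cO)}\leq C\|\uu\|_{\HH}\|\uu\|_{\V}.
\end{equation}
Together with \eqref{poin} and integration by parts, it gives
\begin{equation}\label{b}
|b(\uu,\vv,\w)|\leq c_0\|\uu\|_{\V}\|\vv\|_{\V}\|\w\|_{\V},\qquad b(\uu,\vv,\w)=-b(\uu,\w,\vv).
\end{equation}
In particular, $b(\uu,\vv,\vv)=0$ and $\|\B(\uu)\|_{\V^*}\leq\|\uu\|^2_{\LL^4(\cO)}$. For a compact interval $I$ let
\[
\X_I=\Lp^\infty(I;\HH)\cap\Lp^2(I;\V).
\]
By \eqref{lady}, a bounded subset of $\X_I$ is bounded in $\Lp^4(I\times\cO)$. Its images under $\A$ and $\B$ are therefore bounded in $\Lp^2(I;\V^*)$.

We also use the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}: if $\vv\in\Lp^2(I;\V)$ and $\vv'\in\Lp^2(I;\V^*)$, then $\vv$ has a representative in $\mathrm{C}(I;\HH)$, and $\|\vv\|_{\HH}^2$ is absolutely continuous with derivative $2\langle\vv',\vv\rangle$.

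\subsection{Wiener paths and their polygonal approximation}
For $\omega\in\mathrm{C}(\R;\R)$ and $k\in\mathbb{Z}$, let $[\omega]_k$ be the H\"older seminorm of exponent $1/4$ of $\omega$ on $[k,k+1]$. Put $\theta_r\omega=\omega(\cdot+r)-\omega(r)$ and
\begin{equation}\label{Omega}
\Omega=\Big\{\omega\in\mathrm{C}(\R;\R):\ \omega(0)=0,\ \ \lim_{|t|\to\infty}\frac{\omega(t)}{t}=0,\ \ \sup_{k\in\mathbb{Z}}\frac{[\omega]_k}{1+|k|}<\infty\Big\}.
\end{equation}
This is a Borel set for the topology of locally uniform convergence. It is invariant under every $\theta_r$, because $[\theta_r\omega]_k\leq[\omega]_j+[\omega]_{j+1}$ with $j=\lfloor k+r\rfloor$. Under the two-sided Wiener measure $\mathbb{P}$, the variables $[\omega]_k$ have the same law, and they are integrable by Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY}. Hence $\sum_k\mathbb{P}\{[\omega]_k>|k|\}<\infty$. The Borel-Cantelli lemma and the law of large numbers for Brownian motion give $\mathbb{P}(\Omega)=1$. We equip $\Omega$ with its Borel $\sigma$-algebra $\mathscr{F}$.

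\begin{lemma}\label{Poly}
For every $\omega\in\Omega$ and $\varepsilon>0$, there are a continuous piecewise linear function $\ell:\R\to\R$ and a constant $C$ such that
\[
|\omega(t)-\ell(t)|\leq\varepsilon\quad\text{and}\quad|\ell'(t)|\leq C(1+|t|)^4\quad\text{for all }t\in\R,
\]
where $\ell'$ is the right derivative.
\end{lemma}

\begin{proof}
Divide $[k,k+1]$ into $N_k=1+\lfloor([\omega]_k/\varepsilon)^4\rfloor$ equal parts, and let $\ell$ interpolate $\omega$ linearly on each part. The oscillation of $\omega$ on a part is at most $[\omega]_kN_k^{-1/4}\leq\varepsilon$. Thus $|\omega-\ell|\leq\varepsilon$ and $|\ell'|\leq\varepsilon N_k$ on $[k,k+1)$. Finally, $N_k\leq C(1+|k|)^4$ by \eqref{Omega}.
\end{proof}

\subsection{Abstract formulation}
Put $\f^s=\f(\cdot+s)$ for $s\in\R$ and $\f^{-\infty}\equiv\f_\infty$, and agree that $-\infty+r=-\infty$. For every compact interval $I$,
\begin{equation}\label{fcont}
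s\mapsto\f^s\ \text{ is continuous from }[-\infty,\infty)\text{ to }\Lp^2(I;\V^*).
\end{equation}
At finite $s$ this is the continuity of translations in $\Lp^2$, and at $s=-\infty$ it is Hypothesis \ref{Hypf}. From here on, the range $s\leq\tau$ includes $s=-\infty$. Since $[-\infty,\tau]$ is compact,
\begin{equation}\label{fbound}
\sup_{s\leq\tau}\,\sup_{t\leq0}\int_{t-1}^t\|\f^s(\xi)\|^2_{\V^*}\dd\xi=\sup_{s\leq\tau}\int_{-1}^0\|\f^s(\xi)\|^2_{\V^*}\dd\xi<\infty\quad\text{for all }\tau\in\R.
\end{equation}
To treat both noises together, we set
\[
a(t)=1\ \text{ in the additive case},\qquad a(t)=e^{-\omega(t)},\ \ \h=0\ \text{ in the multiplicative case}.
\]

\begin{definition}
Let $s\in[-\infty,\infty)$ and $\omega\in\Omega$. An \emph{$(s,\omega)$-solution} on an interval $J$ is a function $\uu:J\to\HH$ such that, on every compact interval $I\subset J$, we have $\uu\in\X_I$, the function $a\uu-\omega\h$ is absolutely continuous in $\V^*$, and
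\begin{equation}\label{eq}
\frac{\dd}{\dd t}(a\uu-\omega\h)=a\big(\f^s-\nu\A\uu-\B(\uu)\big).
\end{equation}
\end{definition}

This is the usual pathwise meaning of \eqref{1} with forcing $\f^s$. It is equivalent to the formulation in \cite{WKM} through $\uu-z\h$ or $e^{-z}\uu$, because the Ornstein-Uhlenbeck path $z$ used there satisfies $(z-\omega)'=-\sigma z$. The right side of \eqref{eq} lies in $\Lp^2(I;\V^*)$, so solutions are continuous in $\HH$ by the Lions-Magenes lemma.

Adding a constant to $\omega$ leaves \eqref{eq} unchanged in the additive case, and multiplies it by a constant in the multiplicative case. Hence, for every $r\in\R$,
\begin{equation}\label{shift}
\uu\text{ is an }(s,\omega)\text{-solution}\iff\uu(\cdot+r)\text{ is an }(s+r,\theta_r\omega)\text{-solution}.
\end{equation}
We denote by $\Phi(t,s,\omega,\uu_0)$ the value at time $t\geq0$ of the $(s,\omega)$-solution with $\uu(0)=\uu_0$; Proposition \ref{NRDS} shows that it is well defined. For $s\in\R$, this is the non-autonomous random dynamical system of \eqref{1}. For $s=-\infty$, it is the random dynamical system with forcing $\f_\infty$.

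\subsection{Tempered families and attractors}
We call $\varphi:(-\infty,0]\to[0,\infty)$ \emph{tempered} if $\sup_{t\leq0}e^{\gamma t}\varphi(t)<\infty$ for every $\gamma>0$. In that case $e^{\gamma t}\varphi(t)\to0$ as $t\to-\infty$, for every $\gamma>0$. Sums, products and positive powers of tempered functions are tempered. By \eqref{Omega} and Lemma \ref{Poly}, the functions $a$, $1/a$ and $|\ell'|$ are tempered.

\begin{definition}\label{DefAtt}
A family $\cD=\{\cD(s,\omega):s\in\R,\ \omega\in\Omega\}$ of nonempty subsets of $\HH$ is \emph{tempered} if $e^{-\gamma t}\|\cD(s-t,\theta_{-t}\omega)\|_{\HH}\to0$ as $t\to+\infty$, for all $s$, $\omega$ and $\gamma>0$. A tempered family $\cA$ of compact sets is a \emph{pullback random attractor} if, for all $s$ and $\omega$,
\begin{itemize}
\item[(i)] $d(\x,\cA(s,\cdot))$ is $\mathscr{F}$-measurable for every $\x\in\HH$;
\item[(ii)] $\Phi(t,s,\omega,\cA(s,\omega))=\cA(s+t,\theta_t\omega)$ for every $t\geq0$;
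\item[(iii)] $\dist\big(\Phi(t,s-t,\theta_{-t}\omega,\cD(s-t,\theta_{-t}\omega)),\cA(s,\omega)\big)\to0$ as $t\to+\infty$, for every tempered $\cD$.
\end{itemize}
The same conditions with $s=-\infty$ in place of $s\in\R$ define a \emph{random attractor} of the autonomous equation.
\end{definition}

The other classes of families used in \cite{WKM} lead to the same attractors; see Remark \ref{Univ}.

\section{Asymptotically autonomous robustness of random attractors: additive and multiplicative noise}\label{sec3}

\subsection{Energy inequalities}
Fix $\varepsilon>0$ with $4c_0\varepsilon\|\h\|_{\V}\leq\nu$. Given $\omega\in\Omega$, take $\ell$ from Lemma \ref{Poly} and put $\y=(\omega-\ell)\h$. Then $c_0\|\y(t)\|_{\V}\leq\nu/4$ for all $t\in\R$. The function $\y$ enters only estimates at a fixed $\omega$, so it need not be stationary or measurable in $\omega$.

\begin{lemma}\label{Energy}
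Let $\uu$ be an $(s,\omega)$-solution. Then $\vv=a\uu-\y$ satisfies, for a.e.\ $t$,
\begin{equation}\label{EI}
\frac{\dd}{\dd t}\|\vv\|^2_{\HH}+\nu\|\vv\|^2_{\V}\leq G_s:=C\big(1+|\ell'|^2+a^2\|\f^s\|^2_{\V^*}\big),
\end{equation}
where $C$ depends only on $\nu$, $c_0$ and $\h$. If $\widetilde{\uu}$ is an $(\tilde s,\omega)$-solution on the same interval, then $\w=a(\widetilde{\uu}-\uu)$ satisfies, for a.e.\ $t$,
\begin{equation}\label{DI}
\frac{\dd}{\dd t}\|\w\|^2_{\HH}+\nu\|\w\|^2_{\V}\leq\frac{2}{\nu}\int_{\cO}|\uu|^2|\w|^2\dd x+\frac{2a^2}{\nu}\|\f^{\tilde s}-\f^s\|^2_{\V^*}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq}, $\vv'+\nu\A\vv=a\f^s+\ell'\h-\nu\A\y-a\B(\uu)$. By \eqref{b},
\[
a\langle\B(\uu),\vv\rangle=b(\uu,\vv+\y,\vv)=b(\uu,\y,\vv)=b(\vv+\y,\y,\vv),
\]
where the last equality holds because either $a=1$ or $\y=0$. The modulus of this term is at most $\frac{\nu}{4}(\|\vv\|_{\V}+\|\y\|_{\V})\|\vv\|_{\V}$. Pairing the equation with $\vv$, we get
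\[
\frac12\frac{\dd}{\dd t}\|\vv\|^2_{\HH}+\frac{3\nu}{4}\|\vv\|^2_{\V}\leq\Big(a\|\f^s\|_{\V^*}+|\ell'|\|\h\|_{\V^*}+\frac{5\nu}{4}\|\y\|_{\V}\Big)\|\vv\|_{\V},
\]
and Young's inequality gives \eqref{EI}.

Next, $\w'+\nu\A\w+a(\B(\widetilde{\uu})-\B(\uu))=a(\f^{\tilde s}-\f^s)$, and
\[
a\langle\B(\widetilde{\uu})-\B(\uu),\w\rangle=b(\widetilde{\uu},\w,\w)+b(\w,\uu,\w)=-b(\w,\w,\uu).
\]
Pairing with $\w$ and using the Cauchy-Schwarz inequality, we get
\[
\frac12\frac{\dd}{\dd t}\|\w\|^2_{\HH}+\nu\|\w\|^2_{\V}\leq\bigg[\Big(\int_{\cO}|\uu|^2|\w|^2\dd x\Big)^{1/2}+a\|\f^{\tilde s}-\f^s\|_{\V^*}\bigg]\|\w\|_{\V}.
\]
Young's inequality gives \eqref{DI}.
\end{proof}

\subsection{Weak limits, well-posedness and measurability of systems}
The next lemma is the classical passage to the limit in the Navier-Stokes equations. Its proof also disposes of the integral in \eqref{DI}.

\begin{lemma}\label{Weak}
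Let $I$ be a compact interval, let $s_n\to s$ in $[-\infty,\infty)$, and let $\uu_n$ be $(s_n,\omega)$-solutions that form a bounded sequence in $\X_I$. Then there is an $(s,\omega)$-solution $\uu$ on $I$ such that, along a subsequence, $\uu_n(t)\rightharpoonup\uu(t)$ in $\HH$ for every $t\in I$, and
\begin{equation}\label{loc}
\int_I\int_{\cO}|\uu|^2|\uu_n-\uu|^2\,\dd x\,\dd t\to0.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq} for $\uu_n$ says that, for all $\bphi\in\V$ and $r\leq t$ in $I$,
\begin{equation}\label{weakform}
\big[(a\uu_n-\omega\h,\bphi)\big]_r^t=\int_r^ta\big\{\langle\f^{s_n},\bphi\rangle-\nu(\nabla\uu_n,\nabla\bphi)+b(\uu_n,\bphi,\uu_n)\big\}\dd\xi.
\end{equation}
For fixed $\bphi$ the integrands are bounded in $\Lp^2(I)$, so the functions $(a\uu_n-\omega\h,\bphi)$ are equicontinuous. Apply the Arzel\`a-Ascoli theorem and a diagonal argument to a countable dense set of $\bphi$. Since $\|\uu_n(t)\|_{\HH}$ is bounded, we obtain a subsequence with $\uu_n(t)\rightharpoonup\uu(t)$ in $\HH$ for every $t\in I$. By dominated convergence, $\uu_n\rightharpoonup\uu$ in $\Lp^2(I;\HH)$. The bound in $\X_I$ then gives $\uu\in\X_I$ and $\uu_n\rightharpoonup\uu$ in $\Lp^2(I;\V)$.

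Put $\z_n=\uu_n-\uu$. Take a square $Q\subset\R^2$ and divide it into squares $Q_j$ of side $\delta$. The Poincar\'e-Wirtinger inequality on each $Q_j$ gives
\[
\int_I\int_Q|\z_n|^2\dd x\,\dd t\leq\delta^2\int_I\|\z_n\|^2_{\V}\dd t+\delta^{-2}\sum_j\int_I\Big|\int_{Q_j}\z_n\,\dd x\Big|^2\dd t.
\]
The finite sum tends to zero by dominated convergence, since $\z_n(t)\rightharpoonup0$ in $\LL^2(\cO)$. Letting $n\to\infty$ and then $\delta\to0$, we find that $\z_n\to0$ in $\Lp^2(I\times Q)$.

Hence $|\z_n|^2\to0$ and $\uu_n\otimes\uu_n\to\uu\otimes\uu$ in $\Lp^1(I\times Q)$, for every $Q$. Both sequences are bounded in $\Lp^2(I\times\cO)$ by \eqref{lady}, and bounded functions with bounded support are dense in that space. Therefore
\[
|\z_n|^2\rightharpoonup0\quad\text{and}\quad\uu_n\otimes\uu_n\rightharpoonup\uu\otimes\uu\quad\text{in }\Lp^2(I\times\cO).
\]
Testing the first limit with $|\uu|^2\in\Lp^2(I\times\cO)$ gives \eqref{loc}. Testing the second with $a\mathbf{1}_{[r,t]}\nabla\bphi$ gives the convergence of the nonlinear term in \eqref{weakform}. The other terms converge by \eqref{fcont} and the weak limits above. Thus $\uu$ is an $(s,\omega)$-solution.
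\end{proof}

Well-posedness is standard. We include the proof because our hypotheses are weaker than those of \cite{WKM}.

\begin{proposition}\label{NRDS}
For all $s\in[-\infty,\infty)$, $\omega\in\Omega$ and $\uu_0\in\HH$, there is a unique $(s,\omega)$-solution on $[0,\infty)$ with $\uu(0)=\uu_0$. The map $\Phi(t,s,\omega,\uu_0)$ is continuous in $\uu_0$ and jointly measurable in $(t,\omega,\uu_0)$. It satisfies $\Phi(t+r,s,\omega,\cdot)=\Phi(t,s+r,\theta_r\omega,\cdot)\circ\Phi(r,s,\omega,\cdot)$ for $t,r\geq0$.
\end{proposition}

\begin{proof}
For $\tilde s=s$, H\"older's inequality, \eqref{lady} and Young's inequality bound the right side of \eqref{DI} by $\nu\|\w\|^2_{\V}+C\|\uu\|^4_{\LL^4(\cO)}\|\w\|^2_{\HH}$. Gronwall's inequality gives uniqueness and continuity in $\uu_0$ on every interval $[0,T]$.

For existence, take finite-dimensional spaces $\HH_1\subset\HH_2\subset\dots\subset\V$ that contain $\h$ and have a dense union in $\V$. Let $\uu_n$ be the $\HH_n$-valued solution of \eqref{weakform}, with $s_n=s$ and $\bphi\in\HH_n$, that starts at the $\HH$-orthogonal projection of $\uu_0$. This is a quadratic ordinary differential equation for $a\uu_n-\omega\h$, with locally integrable coefficients. Since $a\uu_n-\y$ takes values in $\HH_n$, the proof of \eqref{EI} applies to it. So $\uu_n$ exists for all $t\geq0$, and the sequence is bounded in each $\X_{[0,T]}$. The proof of Lemma \ref{Weak}, with $\bphi\in\bigcup_m\HH_m$, shows that every subsequence has a further subsequence that converges weakly, at each $t\in[0,T]$, to a solution starting at $\uu_0$. By uniqueness, the whole sequence satisfies $\uu_n(t)\rightharpoonup\Phi(t,s,\omega,\uu_0)$.

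Each $\uu_n(t)$ is continuous in $(t,\omega,\uu_0)$, by continuous dependence for ordinary differential equations. Hence $\Phi$ is weakly measurable, and so it is measurable, because $\HH$ is separable. The last identity follows from \eqref{shift} and uniqueness.
\end{proof}

\subsection{Backward uniform bounds and asymptotic compactness}
We write $\mu=\nu\lambda$.

\begin{lemma}\label{Bound}
For all $\tau\in\R$ and $\omega\in\Omega$, there is a tempered function $\rho$ such that every $(s,\omega)$-solution on $[r,0]$ with $s\leq\tau$ satisfies
\begin{equation}\label{AB}
\|a(t)\uu(t)\|^2_{\HH}\leq4e^{-\mu(t-r)}\|a(r)\uu(r)\|^2_{\HH}+\rho(t)\quad\text{for }r\leq t\leq0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Gamma(t)=\sup_{s\leq\tau}\int_{t-1}^tG_s(\xi)\dd\xi$ is tempered, by \eqref{fbound} and because $a$ and $|\ell'|$ are tempered. By \eqref{EI}, \eqref{poin} and Gronwall's inequality,
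\[
\|\vv(t)\|^2_{\HH}\leq e^{-\mu(t-r)}\|\vv(r)\|^2_{\HH}+\rho_0(t),\qquad\rho_0(t):=\sum_{j=0}^\infty e^{-\mu j}\Gamma(t-j).
\]
If $0<\gamma<\mu$ and $\Gamma(t)\leq C_\gamma e^{-\gamma t}$ for $t\leq0$, then $\rho_0(t)\leq C_\gamma e^{-\gamma t}/(1-e^{\gamma-\mu})$. So $\rho_0$ is tempered. Since $a\uu=\vv+\y$, we obtain \eqref{AB} with $\rho=2\rho_0+6\sup_{t}\|\y(t)\|^2_{\HH}$.
\end{proof}

For $s\in[-\infty,\infty)$ and $\omega\in\Omega$, let $\mathscr{T}(s,\omega)$ be the set of $(s,\omega)$-solutions $\uu$ on $\R$ for which $\|\uu(\cdot)\|_{\HH}$ is tempered on $(-\infty,0]$. Define
\begin{equation}\label{defA}
\cA(s,\omega)=\{\uu(0):\uu\in\mathscr{T}(s,\omega)\},\qquad\cA_\infty(\omega)=\cA(-\infty,\omega).
\end{equation}
We compare these sets with the images of growing deterministic balls,
\[
\cK_t(s,\omega)=\big\{\Phi(t,s-t,\theta_{-t}\omega,\uu_0):\|\uu_0\|_{\HH}\leq e^{\mu t/4}\big\},\qquad t\geq0.
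\]

\begin{proposition}\label{Key}
Let $\omega\in\Omega$, $s_n\to s$ in $[-\infty,\infty)$, $t_n\to+\infty$ and $\x_n\in\cK_{t_n}(s_n,\omega)$. Then a subsequence of $(\x_n)$ converges strongly in $\HH$ to a point of $\cA(s,\omega)$.
\end{proposition}

\begin{proof}
Choose $\tau\in\R$ with $s_n\leq\tau$ for all $n$, and take $\rho$ from Lemma \ref{Bound}. By \eqref{shift}, $\x_n=\uu_n(0)$ for an $(s_n,\omega)$-solution $\uu_n$ on $[-t_n,0]$ with $\|\uu_n(-t_n)\|_{\HH}\leq e^{\mu t_n/4}$. By \eqref{AB},
\begin{equation}\label{K1}
\|a(t)\uu_n(t)\|^2_{\HH}\leq\eta_ne^{-\mu t}+\rho(t)\ \text{ on }[-t_n,0],\qquad\eta_n:=4a(-t_n)^2e^{-\mu t_n/2}\to0.
\end{equation}
For each $T\in\mathbb{N}$, this bound and the integral of \eqref{EI} over $[-T,0]$ show that the $\uu_n$ with $t_n\geq T$ are bounded in $\X_{[-T,0]}$. By a diagonal argument, there are a subsequence and an $(s,\omega)$-solution $\uu$ on $(-\infty,0]$ for which the conclusions of Lemma \ref{Weak} hold on every $[-T,0]$. By \eqref{K1} and the weak lower semicontinuity of the norm,
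\begin{equation}\label{K2}
\|a(t)\uu(t)\|^2_{\HH}\leq\rho(t)\quad\text{for all }t\leq0.
\end{equation}
Continue $\uu$ to positive times by Proposition \ref{NRDS}. Since $1/a$ is tempered, $\uu\in\mathscr{T}(s,\omega)$, and so $\uu(0)\in\cA(s,\omega)$.

Now apply \eqref{DI} to $\w_n=a(\uu_n-\uu)$ on $[-T,0]$. As $a(0)=1$, \eqref{poin} and Gronwall's inequality give
\begin{align*}
\|\x_n-\uu(0)\|^2_{\HH}&\leq e^{-\mu T}\|\w_n(-T)\|^2_{\HH}\\
&\quad+\frac{2}{\nu}\max_{[-T,0]}a^2\int_{-T}^0\Big(\int_{\cO}|\uu|^2|\uu_n-\uu|^2\dd x+\|\f^{s_n}-\f^s\|^2_{\V^*}\Big)\dd t.
\end{align*}
For fixed $T$, the integral tends to zero by \eqref{loc} and \eqref{fcont}. Using \eqref{K1} and \eqref{K2} at $t=-T$, we get
\[
\limsup_{n\to\infty}\|\x_n-\uu(0)\|^2_{\HH}\leq4e^{-\mu T}\rho(-T).
\]
The right side tends to zero as $T\to\infty$, because $\rho$ is tempered.
\end{proof}

\subsection{Proof of Theorems \ref{MT-A} and \ref{MT-M}}
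We show that the sets \eqref{defA} have all the stated properties. They are nonempty by Proposition \ref{Key}. The value $s=-\infty$ is allowed throughout, so the argument covers $\cA_\infty$ as well.

\medskip\noindent
\textbf{Step I:} \textit{Invariance and \eqref{MT1}.} Solutions are continuous in $\HH$, so a time shift preserves their temperedness. Hence \eqref{shift} gives
\begin{equation}\label{sections}
\cA(s+t,\theta_t\omega)=\{\uu(t):\uu\in\mathscr{T}(s,\omega)\}\quad\text{for all }t\in\R.
\end{equation}
For $t\geq0$ this is Definition \ref{DefAtt}(ii). If $s\leq\tau$ and $\uu\in\mathscr{T}(s,\omega)$, then letting $r\to-\infty$ in \eqref{AB} gives $\|a\uu\|^2_{\HH}\leq\rho$ on $(-\infty,0]$. By \eqref{sections},
\[
\sup_{s\leq\tau}\|\cA(s-t,\theta_{-t}\omega)\|_{\HH}\leq\frac{\rho(-t)^{1/2}}{a(-t)}\quad\text{for }t\geq0.
\]
This proves \eqref{MT1}; in particular, $\cA$ and $\cA_\infty$ are tempered. By \eqref{MT1} and invariance, there is $t_0=t_0(\tau,\omega)$ such that
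\begin{equation}\label{incl}
\cA(s,\omega)\subset\cK_t(s,\omega)\quad\text{for all }s\leq\tau\text{ and }t\geq t_0.
\end{equation}

\medskip\noindent
\textbf{Step II:} \textit{Compactness and \eqref{MT2}.} Let $s_n\leq\tau$ and $\x_n\in\cA(s_n,\omega)$. Along a subsequence, $s_n\to s\in[-\infty,\tau]$. By \eqref{incl}, $\x_n\in\cK_{t_0+n}(s_n,\omega)$. By Proposition \ref{Key}, a further subsequence of $(\x_n)$ converges to a point of $\cA(s,\omega)$. Hence $\bigcup_{s\in[-\infty,\tau]}\cA(s,\omega)$ is compact, and the union over $(-\infty,\tau]$ is precompact. Constant sequences $s_n$ show that each $\cA(s,\omega)$ is compact.

If \eqref{MT2} failed, there would be $\delta>0$, $s_n\to-\infty$ and $\x_n\in\cA(s_n,\omega)$ with $d(\x_n,\cA_\infty(\omega))\geq\delta$. But we have just seen that such a sequence has a limit point in $\cA_\infty(\omega)$.

\medskip\noindent
\textbf{Step III:} \textit{Attraction and uniqueness.} The same argument by contradiction, using Proposition \ref{Key} with $s_n=s$, gives
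\begin{equation}\label{attr}
\lim_{t\to+\infty}\dist\big(\cK_t(s,\omega),\cA(s,\omega)\big)=0.
\end{equation}
So Definition \ref{DefAtt}(iii) holds for every family $\cD$ such that, for each $s$ and $\omega$,
\begin{equation}\label{growth}
\|\cD(s-t,\theta_{-t}\omega)\|_{\HH}\leq e^{\mu t/4}\quad\text{for all large }t.
\end{equation}
Tempered families have this property. If $\cA'$ is another attractor, then each of $\cA$ and $\cA'$ is invariant and is attracted by the other. Both semidistances between $\cA(s,\omega)$ and $\cA'(s,\omega)$ therefore vanish, and these compact sets coincide.

\medskip\noindent
\textbf{Step IV:} \textit{Measurability and \eqref{MT3}.} By \eqref{incl} and \eqref{attr},
\[
d(\x,\cA(s,\omega))=\lim_{n\to\infty}d(\x,\cK_n(s,\omega))\quad\text{for all }\x\in\HH\text{ and }\omega\in\Omega.
\]
Since $\Phi$ is continuous in $\uu_0$, the number $d(\x,\cK_n(s,\omega))$ is the infimum of $\|\x-\Phi(n,s-n,\theta_{-n}\omega,\uu_0)\|_{\HH}$ over a fixed countable dense subset of the ball $\{\|\uu_0\|_{\HH}\leq e^{\mu n/4}\}$. It is measurable in $\omega$ by Proposition \ref{NRDS}. This proves Definition \ref{DefAtt}(i).

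Finally, let $(\x_j)$ be a dense sequence in $\HH$. For nonempty bounded sets $E$ and $F$, the triangle inequality gives $\dist(E,F)=\sup_j\big[d(\x_j,F)-d(\x_j,E)\big]$. Hence $\dist(\cA(\tau,\omega),\cA_\infty(\omega))$ is a random variable. By \eqref{MT2}, it tends to zero at every $\omega\in\Omega$ along any sequence $\tau_n\to-\infty$, and therefore in probability. This is \eqref{MT3}, and both theorems are proved. \qed

\begin{remark}\label{Univ}
Besides the tempered families, \cite{WKM} uses two other classes. The first consists of the families that are tempered uniformly for $s\leq\tau$, as in \eqref{MT1}. The second, for the autonomous equation, is defined by $e^{-\nu\lambda t/3}\|\cD(\theta_{-t}\omega)\|^2_{\HH}\to0$ (the constant is printed there as $\lambda_1$). The members of both classes satisfy \eqref{growth}. By Step I, $\cA$ belongs to the first class and $\cA_\infty$ to the second. Step III thus shows that they are also the unique attractors relative to these classes.
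\end{remark}

\begin{thebibliography}{99}

\bibitem{Ball} J. M. Ball, Global attractors for damped semilinear wave equations, \emph{Discrete Contin. Dyn. Syst.}, \textbf{10} (2004), 31--52.

\bibitem{BCLLLR} Z. Brze\'zniak, T. Caraballo, J. A. Langa, Y. Li, G. {\L}ukaszewicz and J. Real, Random attractors for stochastic 2D-Navier-Stokes equations in some unbounded domains, \emph{J. Differential Equations}, \textbf{255} (2013), 3897--3919.

\bibitem{BL} Z. Brze\'zniak and Y. Li, Asymptotic compactness and absorbing sets for 2D stochastic Navier-Stokes equations on some unbounded domains, \emph{Trans. Amer. Math. Soc.}, \textbf{358} (2006), 5587--5629.

\bibitem{CGTW} T. Caraballo, B. Guo, N. H. Tuan and R. Wang, Asymptotically autonomous robustness of random attractors for a class of weakly dissipative stochastic wave equations on unbounded domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, \textbf{151} (2021), 1700--1730.

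\bibitem{CLR} T. Caraballo, G. {\L}ukaszewicz and J. Real, Pullback attractors for asymptotically compact non-autonomous dynamical systems, \emph{Nonlinear Anal.}, \textbf{64} (2006), 484--498.

\bibitem{CV} V. V. Chepyzhov and M. I. Vishik, \emph{Attractors for Equations of Mathematical Physics}, American Mathematical Society, Providence, RI, 2002.

\bibitem{ChL} I. Chueshov and I. Lasiecka, \emph{Long-Time Behavior of Second Order Evolution Equations with Nonlinear Damping}, Mem. Amer. Math. Soc., \textbf{195}, 2008.

\bibitem{CF} H. Crauel and F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields}, \textbf{100} (1994), 365--393.

\bibitem{Cui} H. Cui, Convergences of asymptotically autonomous pullback attractors towards semigroup attractors, arXiv:1711.08556.

\bibitem{CKW} H. Cui, P. E. Kloeden and F. Wu, Pathwise upper semi-continuity of random pullback attractors along the time axis, \emph{Physica D}, \textbf{374--375} (2018), 21--34.

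\bibitem{CL} H. Cui and J. A. Langa, Uniform attractors for non-autonomous random dynamical systems, \emph{J. Differential Equations}, \textbf{263} (2017), 1225--1268.

\bibitem{Hopf} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, \emph{Math. Nachr.}, \textbf{4} (1951), 213--231.

\bibitem{Kh} A. Kh. Khanmamedov, Global attractors for von Karman equations with nonlinear interior dissipation, \emph{J. Math. Anal. Appl.}, \textbf{318} (2006), 92--101.

\bibitem{KMW} K. Kinra, M. T. Mohan and R. Wang, Asymptotically autonomous robustness in probability of non-autonomous random attractors for stochastic convective Brinkman-Forchheimer equations on $\mathbb{R}^3$, arXiv:2301.00211.

\bibitem{KWM} K. Kinra, R. Wang and M. T. Mohan, Asymptotic autonomy of random attractors in regular spaces for non-autonomous stochastic Navier-Stokes equations, arXiv:2205.02099.

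\bibitem{MRW} I. Moise, R. Rosa and X. Wang, Attractors for noncompact nonautonomous systems via energy equations, \emph{Discrete Contin. Dyn. Syst.}, \textbf{10} (2004), 473--496.

\bibitem{MHKMN} B. K. My, H. T. Hang, K. Kinra, M. T. Mohan and P. T. Nguyen, Existence and asymptotic autonomous robustness of random attractors for three-dimensional stochastic globally modified Navier-Stokes equations on unbounded domains, arXiv:2406.07460.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, third edition, Springer, Berlin, 1999.

\bibitem{Rosa} R. Rosa, The global attractor for the 2D Navier-Stokes flow on some unbounded domains, \emph{Nonlinear Anal.}, \textbf{32} (1998), 71--85.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1984.

\bibitem{WangP} B. Wang, Periodic random attractors for stochastic Navier-Stokes equations on unbounded domains, \emph{Electron. J. Differential Equations}, \textbf{2012} (2012), No. 59, 1--18.

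\bibitem{WangS} B. Wang, Sufficient and necessary criteria for existence of pullback attractors for non-compact random dynamical systems, \emph{J. Differential Equations}, \textbf{253} (2012), 1544--1583.

\bibitem{WKM} R. Wang, K. Kinra and M. T. Mohan, Asymptotically autonomous robustness in probability of random attractors for stochastic Navier-Stokes equations on unbounded Poincar\'e domains, \emph{SIAM J. Math. Anal.}, \textbf{55} (2023), 2644--2676; arXiv:2208.06808.

\bibitem{WL} S. Wang and Y. Li, Longtime robustness of pullback random attractors for stochastic magneto-hydrodynamics equations, \emph{Physica D}, \textbf{382} (2018), 46--57.

\bibitem{Zhao} M. Zhao, Polynomial mixing for infinite-energy solutions of the white-forced Navier--Stokes equation in an infinite pipe, arXiv:2610.15216.

\end{thebibliography}
\end{document}
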